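\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ide}{\operatorname{Id}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\Drin}{\operatorname{Drin}}
\newcommand{\Ccop}{{}^{\mathrm{cop}}C}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Short Proofs over the Braided Drinfeld Double]{Short Proofs for Yetter--Drinfeld Actions, Comodule Algebras and 2-Cocycles over the Braided Drinfeld Double}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16T05; Secondary 16T10, 18M15}
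\keywords{Braided Hopf algebras, relative Hopf modules, comodule algebras, 2-cocycles, double bosonization}

\begin{document}

\begin{abstract}
Laugwitz proved that Yetter--Drinfeld modules over a braided bialgebra act on relative Hopf modules, and he constructed comodule algebras and 2-cocycles over the braided Drinfeld double. We give short proofs of these results in their original generality. The first follows by writing the tensor product coaction as a composite of two module maps. The other two follow from the colinearity of a single twisting map, which we obtain by comparing two maps that are colinear by construction. Monoidal centers and Tannaka--Krein reconstruction are not needed.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and Background}

Let $B$ be a bialgebra in a braided monoidal category $\cB$. The main theorem of Laugwitz's paper \cite{Lau19} is statement (A) below. Its two companions concern the braided Drinfeld double $\Drin_H(C,B)$, which is Majid's double bosonization \cite{Maj99}. For these, $\cB$ is the category of modules over a quasitriangular Hopf algebra $H$, and $C$ is a bialgebra paired with $B$.
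\begin{itemize}
\item[(A)] For every $B$-comodule algebra $A$, the tensor product of a Yetter--Drinfeld module over $B$ and a relative Hopf module over $A$ is a relative Hopf module \cite[Theorem~2.3]{Lau19}.
\item[(B)] Crossed products turn comodule algebras over $B$ or $C$ into comodule algebras over $\Drin_H(C,B)$ \cite[Corollaries~3.12 and~3.17]{Lau19}.
\item[(C)] For Hopf algebras, a 2-cocycle over $B$ and a 2-cocycle over $\Ccop$ combine to one over $\Drin_H(C,B)$, compatibly with coboundaries \cite[Theorem~4.18]{Lau19}.
\end{itemize}
The case of the Heisenberg double goes back to \cite{Lu} and \cite{Lau15}.

In \cite{Lau19}, (A) is proved by a graphical computation involving $A$ and both modules. Statement (B) is obtained by extending (A) to categories of simultaneous $B$- and $C$-modules and applying reconstruction. Statement (C) takes another auxiliary category, two further graphical computations, and reconstruction again. A second approach to actions such as (A) identifies Yetter--Drinfeld modules with objects of a monoidal center. See \cite{Lau20} and, over a commutative ring, \cite[Sections~3.2 and~4.1]{AV}.

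Several ideas used below are known. Reading the Hopf module condition as linearity of the coaction is the point of view of corings \cite{Brz}. The map $\ell$ of Section~\ref{sec:action} is given by the formula for Bespalov's braiding \cite{Bes}, so our proof of (A) is the center argument reduced to a single morphism. Twisted products of two comodule algebras, with a coaction of an unbraided double, occur in Schauenburg's work on Galois objects \cite{Sch} and, for $\mathrm C^*$-algebras, in \cite[Lemma~6.4]{Roy}. The latter builds on \cite{MRW}, where the factors are embedded by their coactions, as they will be here. Regarding the relations of a bialgebra as the colinearity of a map is the idea of \cite{FRT}. The passage between cocycles and comodule algebras is that of \cite{DT}.

\subsection{Summary}

The proof of (A), given in Theorem~\ref{thm:A}, is the factorization
\[
\delta_{V\ot W}=(\ell\ot W)(V\ot\delta_W),\qquad \ell\colon V\ot B\longrightarrow B\ot V.
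\]
The Hopf module condition says that $\delta_W$ is $A$-linear, and the Yetter--Drinfeld condition says that $\ell$ is $B$-linear. The only computation, in Lemma~\ref{lem:ell}, involves neither $A$ nor $W$.

For (B) and (C) we use the twisting map $\theta\colon Y\ot X\to X\ot Y$ defined by the pairing, where $X$ is a left $B$-comodule and $Y$ a right $C$-comodule. The main simplification is Proposition~\ref{prop:key}. It shows that $\theta$ is colinear over the double, and its proof never commutes an element of $C$ past an element of $B$. The crossed products of (B) and the twisted algebra behind (C) all come from multiplications of the form $(m\ot m)(\ide\ot\theta\ot\ide)$, which are then composites of colinear maps. This gives Corollary~\ref{cor:B} and Theorem~\ref{thm:C}. We also check that the cocycle in (C) is convolution invertible, a point not spelled out in \cite{Lau19}.

No lemma of \cite{Lau19} is assumed. Apart from generalities on braided categories, we quote the bosonization of one braided bialgebra (Section~\ref{sec:bos}). For (C) we also quote Majid's theorem that the double is a Hopf algebra with a triangular decomposition, which the statement of (C) presupposes. The variants in \cite{Lau19} for module algebras, coalgebras and weak quasitriangular pairs are not revisited.

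\subsection{Setup}

We treat $\cB$ as strict, with unit object $I$ and braiding $\Psi$. An object also stands for its identity morphism. Actions are denoted by $a$, coactions by $\delta$, and convolution by $\ast$. Antipodes are assumed to be invertible. Tensor products of left modules and of left comodules over a bialgebra $B$ carry the structures
\begin{align*}
a_{U\ot V}&=(a_U\ot a_V)(B\ot\Psi_{B,U}\ot V)(\Delta\ot U\ot V),\\
\delta_{U\ot V}&=(m\ot U\ot V)(B\ot\Psi_{U,B}\ot V)(\delta_U\ot\delta_V).
\end{align*}

Let $\overline{\cB}$ be $\cB$ with the inverse braiding. A bialgebra $C$ in $\cB$ gives a bialgebra $\Ccop$ in $\overline{\cB}$ with coproduct $\Psi^{-1}\Delta$, and with antipode $S^{-1}$ if $C$ is a Hopf algebra. The rule $\delta_Y\mapsto\Psi_{C,Y}^{-1}\delta_Y$ identifies the monoidal category of right $C$-comodules in $\cB$ with that of left $\Ccop$-comodules in $\overline{\cB}$.

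\section{The Action on Relative Hopf Modules}\label{sec:action}

Here $\cB$ is any braided monoidal category, $B$ is a bialgebra in $\cB$, and $A$ is a left $B$-comodule algebra.

\subsection{The Two Compatibility Conditions}

If $U$ is a left $B$-module and $W$ a left $A$-module, then $U\ot W$ is a module over the braided tensor product algebra $B\ot A$. Let $U\tr W$ be its restriction along the algebra morphism $\delta_A$, so that
\begin{equation}\label{eq:action}
a_{U\tr W}=(a_U\ot a_W)(B\ot\Psi_{A,U}\ot W)(\delta_A\ot U\ot W).
\end{equation}
This is functorial in $U$ and $W$. We have $I\tr W=W$ and
\begin{equation}\label{eq:assoc}
(U\ot U')\tr W=U\tr(U'\tr W),
\end{equation}
because the two sides are the restrictions along $(\Delta\ot A)\delta_A=(B\ot\delta_A)\delta_A$.

A \emph{relative Hopf module} is an $A$-module $W$ in the category of left $B$-comodules. Its defining equation is
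\[
\delta_Wa_W=(m\ot a_W)(B\ot\Psi_{A,B}\ot W)(\delta_A\ot\delta_W).
\]
The right side is $a_{B\tr W}(A\ot\delta_W)$, where $B$ is the regular module. So the equation says precisely that
\begin{equation}\label{eq:hopf}
\delta_W\colon W\longrightarrow B\tr W\quad\text{is $A$-linear.}
\end{equation}

Now let $V$ be a left $B$-module and a left $B$-comodule. Consider the right $B$-action $r=(m\ot V)(B\ot\Psi_{V,B})$ on $B\ot V$, and put
\[
\ell=r(\delta_V\ot B)\colon V\ot B\to B\ot V,\qquad
\lambda=(a_V\ot B)(B\ot\Psi_{B,V})(\Delta\ot V).
\]
In this notation, the equation defining a \emph{Yetter--Drinfeld module} \cite{Bes} reads
\begin{equation}\label{eq:YD}
a_{B\ot V}(B\ot\delta_V)=\ell\lambda.
\end{equation}

\begin{lemma}\label{lem:ell}
For a Yetter--Drinfeld module $V$, the morphism $\ell$ is left $B$-linear.
\end{lemma}
\begin{proof}
The morphism $\ell$ is a right linear map between $B$-bimodules, and \eqref{eq:YD} says that it is left linear on $V\ot 1$, which generates $V\ot B$ as a right module. Explicitly,
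\[
\ell\,a_{V\ot B}=\ell(V\ot m)(\lambda\ot B)=r(\ell\lambda\ot B)
=r(a_{B\ot V}\ot B)(B\ot\delta_V\ot B)=a_{B\ot V}(B\ot\ell).
\]
The last step is the bimodule law $r(a_{B\ot V}\ot B)=a_{B\ot V}(B\ot r)$, which holds by associativity of $m$ and naturality of $\Psi$.
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}[Laugwitz]\label{thm:A}
Let $V$ be a Yetter--Drinfeld module and $W$ a relative Hopf module. Then $V\tr W$, with the action \eqref{eq:action} and the tensor product coaction, is a relative Hopf module.
\end{theorem}
\begin{proof}
By definition, $\delta_{V\ot W}$ is the composite
\[
V\tr W\xrightarrow{\;V\ot\delta_W\;}V\tr(B\tr W)=(V\ot B)\tr W
\xrightarrow{\;\ell\ot W\;}(B\ot V)\tr W=B\tr(V\tr W).
\]
The first arrow is $A$-linear by \eqref{eq:hopf}, and the second by Lemma~\ref{lem:ell}. Hence $V\tr W$ satisfies \eqref{eq:hopf}.
\end{proof}

Since \eqref{eq:assoc} and $I\tr W=W$ also hold for the coactions, relative Hopf modules form a strict left module category over Yetter--Drinfeld modules.

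\section{Comodule Algebras from a Colinear Twisting Map}

From now on, $H$ is a quasitriangular Hopf algebra over a field $\Bbbk$, and $\cB$ is the category of left $H$-modules, with $\tr$ denoting the $H$-action. We write $R=R^{(1)}\ot R^{(2)}$ and $R^{-1}=R^{-(1)}\ot R^{-(2)}$, so that
\[
\Psi(x\ot y)=(R^{(2)}\tr y)\ot(R^{(1)}\tr x).
\]
The category $\overline{\cB}$ corresponds to $R_{21}^{-1}$.

Let $B$ and $C$ be \emph{weakly dual} bialgebras in $\cB$. This means that we are given a morphism $\ev\colon C\ot B\to\Bbbk$ with $\ev(1,b)=\varepsilon(b)$, $\ev(c,1)=\varepsilon(c)$, and
\[
\ev(cc',b)=\ev(c',b_{(1)})\ev(c,b_{(2)}),\qquad
\ev(c,bb')=\ev(c_{(2)},b)\ev(c_{(1)},b').
\]
The pairing may be degenerate, and there are no finiteness assumptions. Throughout, $X$ denotes a left $B$-comodule and $Y$ a right $C$-comodule in $\cB$, with $\delta(x)=x^{(-1)}\ot x^{(0)}$ and $\delta(y)=y^{(0)}\ot y^{(1)}$.

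\subsection{The Twisting Map}

Define morphisms, natural in the comodules $X$ and $Y$, by
\[
e_{Y,X}=(Y\ot\ev\ot X)(\delta_Y\ot\delta_X),\qquad
\theta_{Y,X}=\Psi_{X,Y}^{-1}\,e_{Y,X}\colon Y\ot X\longrightarrow X\ot Y.
\]

\begin{lemma}\label{lem:twist}
Let $A$ be a left $B$-comodule algebra and $A'$ a right $C$-comodule algebra. The product $(m_A\ot m_{A'})(A\ot\theta_{A',A}\ot A')$ makes $A\ot A'$ an algebra $A\#A'$ in $\cB$.
\end{lemma}
\begin{proof}
By the pairing axioms, $a_Y=(Y\ot\ev)(\delta_Y\ot B)$ is a right $B$-action, and $e_{Y,X}=(a_Y\ot X)(Y\ot\delta_X)$. Naturality of $\Psi$ gives $(X\ot a_Y)(\Psi^{-1}_{X,Y}\ot B)=\Psi_{X,Y}^{-1}(a_Y\ot X)(Y\ot\Psi_{X,B})$. Therefore
\begin{align*}
&(X\ot\theta_{Y,X'})(\theta_{Y,X}\ot X')\\
&\quad=\Psi^{-1}_{X\ot X',Y}\bigl(a_Y(a_Y\ot B)\ot X\ot X'\bigr)(Y\ot B\ot\Psi_{X,B}\ot X')(Y\ot\delta_X\ot\delta_{X'})
=\theta_{Y,X\ot X'}.
\end{align*}
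Reading tensor products from right to left exchanges the roles of $B$ and $C$ and preserves $\theta$. Hence also $(\theta_{Y,X}\ot Y')(Y\ot\theta_{Y',X})=\theta_{Y\ot Y',X}$. Moreover, $\theta_{Y,\Bbbk}$ and $\theta_{\Bbbk,X}$ are identities.

Naturality of $\theta$ with respect to the products and units of $A$ and $A'$ now says that $\theta_{A',A}$ is a distributive law \cite{Bec}. Thus $1\ot1$ is a unit, and both threefold products equal
\[
\bigl(m_A(m_A\ot A)\ot m_{A'}(m_{A'}\ot A')\bigr)(A\ot A\ot\theta\ot A'\ot A')(A\ot\theta\ot\theta\ot A').\qedhere
\]
\end{proof}

\subsection{Bosonization}\label{sec:bos}

We recall the following standard facts, see \cite{Rad}, \cite{Maj94} and \cite[Section~3.8]{HS}. The smash product $B\rtimes H$ is a bialgebra, with subbialgebra $H$ and $\Delta(b)=b_{(1)}R^{(2)}\ot(R^{(1)}\tr b_{(2)})$. The first formula of \eqref{eq:rho} below defines a strict monoidal functor from left $B$-comodules in $\cB$ to left $B\rtimes H$-comodules. Applied to $\Ccop$ and $R_{21}^{-1}$, the same facts give the bialgebra $\Ccop\rtimes H$ and the second formula:
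\begin{equation}\label{eq:rho}
\rho_X(x)=x^{(-1)}R^{(2)}\ot(R^{(1)}\tr x^{(0)}),\qquad
\rho_Y(y)=R^{-(1)}y^{(1)}\ot(R^{-(2)}\tr y^{(0)}).
\end{equation}

Let $F$ be the free product of $B\rtimes H$ and $\Ccop\rtimes H$ amalgamated over $H$. It is a bialgebra, since the two coproducts and counits agree on $H$. It does not depend on the pairing. We regard every $X$ and $Y$ as a left $F$-comodule by \eqref{eq:rho}. On the regular comodules $B$ and $C$, this coaction is the coproduct of $F$.

For an $F$-comodule $M$, write $\rho(z)=z^{[-1]}\ot z^{[0]}$ and define $\hat\rho_M\colon M\ot F\to F\ot M$ by $z\ot f\mapsto z^{[-1]}f\ot z^{[0]}$. Then
\begin{equation}\label{eq:hat}
\hat\rho_{M\ot M'}=(\hat\rho_M\ot M')(M\ot\hat\rho_{M'}).
\end{equation}
Let $H$ act on $F$ by left multiplication. The multiplication maps $a_F\colon B\ot F\to F$ and $a'_F\colon C\ot F\to F$ are $H$-linear by the smash product relations. Hence so are
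\begin{equation}\label{eq:Hlin}
\hat\rho_X=(a_F\ot X)(B\ot\Psi_{X,F})(\delta_X\ot F),\qquad
\hat\rho_Y=\Psi^{-1}_{F,Y}(Y\ot a'_F)(\delta_Y\ot F).
\end{equation}

Write $X_0$ and $Y_0$ for the $H$-modules $X$ and $Y$ with the trivial coactions of $B$ and $C$, respectively. Their $F$-coactions are given by $\hat\rho_{X_0}=\Psi_{X,F}$ and $\hat\rho_{Y_0}=\Psi^{-1}_{F,Y}$.

\begin{lemma}\label{lem:trivial}
If $M$ is a left $B$-comodule or a right $C$-comodule in $\cB$, then $\Psi_{X_0,M}$ and $\Psi_{M,Y_0}$ are $F$-colinear.
\end{lemma}
\begin{proof}
By \eqref{eq:hat} and naturality of $\Psi$ with respect to $\hat\rho_M$,
\[
\hat\rho_{M\ot X_0}(\Psi_{X,M}\ot F)=(\hat\rho_M\ot X)\Psi_{X,M\ot F}
=\Psi_{X,F\ot M}(X\ot\hat\rho_M)=(F\ot\Psi_{X,M})\hat\rho_{X_0\ot M}.
\]
The same line in $\overline{\cB}$ shows that $\Psi^{-1}_{M,Y_0}$ is colinear.
\end{proof}

\subsection{Colinearity over the Braided Drinfeld Double}

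Let $\mu\colon B\ot C\to F$ be multiplication, and define $p,q\colon C\ot B\to F$ by
\[
p=\mu\,\theta_{C,B},\qquad q=(F\ot\ev)\rho_{C\ot B}.
\]
The map $\mu$ is $F$-colinear because $\Delta_F$ is multiplicative. The map $q$ is $F$-colinear because, by coassociativity, $(F\ot\phi)\rho_M$ is colinear for every functional $\phi$ on a comodule $M$.

\begin{definition}
Let $J\subseteq F$ be the ideal generated by the image of $p-q$. The \emph{braided Drinfeld double} is $D=\Drin_H(C,B)=F/J$.
\end{definition}

Written out, $p=q$ is the cross relation of \cite[Definition~3.5]{Lau19}:
\[
(R^{-(1)}\tr b_{(2)})(R^{-(2)}\tr c_{(1)})\ev(c_{(2)},b_{(1)})
=R^{-(1)}c_{(2)}b_{(1)}R^{(2)}\ev(R^{-(2)}\tr c_{(1)},R^{(1)}\tr b_{(2)}).
\]

\begin{proposition}\label{prop:key}
The algebra $D$ is a quotient bialgebra of $F$, and every $\theta_{Y,X}$ is $D$-colinear.
\end{proposition}
\begin{proof}
Put $d=\delta_Y\ot\delta_X\colon Y\ot X\to Y_0\ot C\ot B\ot X_0$. We compare two maps into the $F$-comodule $N=Y_0\ot F\ot X_0$:
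\[
i=(Y\ot q\ot X)\,d\colon Y\ot X\to N,\qquad
j=(Y\ot\mu\Psi^{-1}_{B,C}\ot X)\,d\,\Psi_{X,Y}\colon X\ot Y\to N.
\]
The coactions $\delta_X\colon X\to B\ot X_0$ and $\delta_Y\colon Y\to Y_0\ot C$ are comodule morphisms, so $i$ is $F$-colinear. Since $d\,\Psi_{X,Y}=\Psi_{B\ot X,Y\ot C}(\delta_X\ot\delta_Y)$, the crossing of $B$ and $C$ cancels in $j$, leaving
\[
j=(Y_0\ot\mu\ot X_0)(\Psi_{B,Y_0}\ot\Psi_{X_0,C})(B\ot\Psi_{X_0,Y_0}\ot C)(\delta_X\ot\delta_Y).
\]
So $j$ is $F$-colinear by Lemma~\ref{lem:trivial}. Coassociativity gives $d\,e_{Y,X}=(Y\ot e_{C,B}\ot X)\,d$, and therefore
\begin{equation}\label{eq:compare}
j\theta-i=\bigl(Y\ot(p-q)\ot X\bigr)d.
\end{equation}

To recover the coactions from $i$ and $j$, put $\pi=Y\ot\varepsilon\ot X$ and $\Gamma=(F\ot\pi)\rho_N$. Every colinear map $g\colon M\to N$ satisfies $\Gamma g=(F\ot\pi g)\rho_M$. As $\pi j=\Psi_{X,Y}$ and $\pi i=e_{Y,X}=\Psi_{X,Y}\theta$, we get
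\[
\Gamma(j\theta-i)=(F\ot\Psi_{X,Y})\bigl(\rho_{X\ot Y}\,\theta-(F\ot\theta)\rho_{Y\ot X}\bigr).
\]
Now $\Gamma(y\ot f\ot x)=y^{[-1]}fx^{[-1]}\ot y^{[0]}\ot x^{[0]}$ for $y\in Y_0$ and $x\in X_0$, so $\Gamma$ maps $Y\ot J\ot X$ into $J\ot Y\ot X$. Thus \eqref{eq:compare} yields
\begin{equation}\label{eq:modJ}
\rho_{X\ot Y}\,\theta\equiv(F\ot\theta)\rho_{Y\ot X}\pmod{J\ot X\ot Y}.
\end{equation}

Take $X=B$ and $Y=C$. Modulo $J\ot F+F\ot J$, we find
\[
\Delta p=(F\ot\mu)\rho_{B\ot C}\,\theta\equiv(F\ot p)\rho_{C\ot B}\equiv(F\ot q)\rho_{C\ot B}=\Delta q.
\]
Also $\varepsilon p=\ev=\varepsilon q$. Hence $J$ is a biideal, and \eqref{eq:modJ} is the asserted colinearity.
\end{proof}

\subsection{Crossed Products}

\begin{theorem}\label{thm:B}
Let $A$ be a left $B$-comodule algebra and $A'$ a right $C$-comodule algebra in $\cB$. Then $(A\#A')\rtimes H$ is a left $D$-comodule algebra, with $A\#A'$ as a comodule subalgebra. The coaction is given by \eqref{eq:rho} on $A$ and $A'$, and by $\Delta$ on $H$.
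\end{theorem}
\begin{proof}
The product of $A\#A'$ is a composite of $D$-colinear maps by Proposition~\ref{prop:key}, and its unit is colinear. So $A\#A'$ is a $D$-comodule algebra. By \eqref{eq:hat} and \eqref{eq:Hlin}, $\hat\rho_{A\ot A'}$ is $H$-linear. Evaluating this linearity on $z\ot1$, for $z\in A\#A'$, gives the second equality in
\[
\Delta(h)\rho(z)=h_{(1)}z^{[-1]}\ot(h_{(2)}\tr z^{[0]})h_{(3)}=\rho(h_{(1)}\tr z)\,\Delta(h_{(2)}).
\]
Thus $\rho$ and $\Delta$ extend to an algebra map on the smash product. It is a coaction because the coaction axioms hold on generators.
\end{proof}

The two crossed products of \cite{Lau19} are as follows. The algebra $A\rtimes\Ccop$ is $A\ot C$ with the commutation rule
\[
ca=(R^{-(1)}\tr a^{(0)})(R^{-(2)}\tr c_{(1)})\ev(c_{(2)},a^{(-1)}).
\]
If $B$ and $C$ are Hopf algebras, $A'\rtimes B$ is $A'\ot B$ with the commutation rule
\begin{equation}\label{eq:second}
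\bigl(A'\ot\ev(C\ot S)\ot B\bigr)(\delta_{A'}\ot\Delta)\Psi_{B,A'}\colon B\ot A'\longrightarrow A'\ot B.
\end{equation}

\begin{corollary}[Laugwitz]\label{cor:B}
With the coactions \eqref{eq:rho} and $\Delta_H$ on generators, the following hold.
\begin{enumerate}
\item[(i)] $A\rtimes\Ccop\rtimes H$ is a left $D$-comodule algebra, with comodule subalgebra $A\rtimes\Ccop$.
\item[(ii)] If $B$ and $C$ are Hopf algebras, then $A'\rtimes B\rtimes H$ is a left $D$-comodule algebra, with comodule subalgebra $A'\rtimes B$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first commutation rule is $\theta_{C,A}$, so $A\rtimes\Ccop=A\#C$. For (ii), let $a_{A'}$ be the right $B$-action from the proof of Lemma~\ref{lem:twist}. The inverse of $e_{A',B}=(a_{A'}\ot B)(A'\ot\Delta)$ is $(a_{A'}\ot B)(A'\ot(S\ot B)\Delta)$, so \eqref{eq:second} is $\theta_{A',B}^{-1}$. Hence multiplication $A'\ot B\to B\#A'$ is an isomorphism of $H$-module algebras $A'\rtimes B\cong B\#A'$ fixing $A'$ and $B$. In both cases, Theorem~\ref{thm:B} applies.
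\end{proof}

\section{Induced 2-Cocycles}

\subsection{2-Cocycles as Comodule Algebra Structures}

Let $K$ be a bialgebra in any braided monoidal category. For $\sigma\colon K\ot K\to I$, put $m_\sigma=(m\ot\sigma)\Delta_{K\ot K}$. A \emph{right 2-cocycle} is a convolution invertible solution of
\begin{equation}\label{eq:cocycle}
\sigma(K\ot m_\sigma)=\sigma(m_\sigma\ot K),\qquad \sigma(1\ot K)=\varepsilon=\sigma(K\ot1).
\end{equation}
The cocycles \emph{cohomologous} to $\sigma$ are $\sigma^\beta=\beta^{-\ast}m_\sigma(f_\beta\ot f_\beta)$, where $\beta\colon K\to I$ is unital and convolution invertible, and $f_\beta=(K\ot\beta)\Delta$. The set of classes is denoted by $H^2$, with a subscript $H$ when the category is $\cB$ or $\overline{\cB}$. The next lemma is standard, cf.\ \cite{DT}.

\begin{lemma}\label{lem:dict}\leavevmode
\begin{enumerate}
\item[(i)] The products with unit $1$ that make the regular left comodule $K$ a comodule algebra are exactly the $m_\sigma$ with $\sigma$ satisfying \eqref{eq:cocycle}. Here $\sigma=\varepsilon m_\sigma$. We write $K_\sigma=(K,m_\sigma)$.
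\item[(ii)] Two right 2-cocycles $\sigma,\sigma'$ are cohomologous if and only if $K_\sigma\cong K_{\sigma'}$ as comodule algebras.
\item[(iii)] If $K$ is a Hopf algebra and $\sigma$ satisfies \eqref{eq:cocycle}, the following are equivalent: $\sigma$ is convolution invertible; $\can_\sigma=(K\ot m_\sigma)(\Delta\ot K)$ is invertible; $\ide\colon K\to K_\sigma$ is convolution invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
Over any coalgebra $L$, the map $f\mapsto\varepsilon f$ is a bijection from colinear morphisms $M\to L$ to morphisms $M\to I$, with inverse $\phi\mapsto(L\ot\phi)\delta_M$. For $M=L$, automorphisms correspond to convolution invertible $\phi$.

(i) The colinear products are therefore the $m_\sigma$. The algebra axioms are equalities of colinear morphisms into $K$, and composing them with $\varepsilon$ gives \eqref{eq:cocycle}.

(ii) The unital colinear automorphisms are the $f_\beta$, and $\varepsilon f_\beta^{-1}m_\sigma(f_\beta\ot f_\beta)=\sigma^\beta$.

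(iii) We have $\can_\sigma=(K\ot m)(\Delta\ot K)\circ(K\ot K\ot\sigma)\Delta_{K\ot K}$. The left factor is invertible by means of $S$. The right factor is invertible if and only if $\sigma$ is, by the case $M=L=K\ot K$ above. Finally, $f\mapsto(K\ot m_\sigma)((K\ot f)\Delta\ot K)$ identifies the convolution monoid of morphisms $K\to K_\sigma$ with the monoid of right $K_\sigma$-linear endomorphisms of $K\ot K_\sigma$ that are colinear for $\Delta\ot K$. It sends $\ide$ to $\can_\sigma$.
\end{proof}

\subsection{2-Cocycles over the Braided Drinfeld Double}

Let $B$ and $C$ be weakly dual Hopf algebras in $\cB$. In the present conventions, Majid's theorem \cite[Theorem~3.2]{Maj99} states that $D$ is a Hopf algebra and that multiplication $B\ot H\ot C\to D$ is bijective. By the smash product relation, multiplication $B\ot C\ot H\to D$ is then bijective as well.

\begin{theorem}[Laugwitz]\label{thm:C}
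Let $\sigma$ be a right 2-cocycle over $B$ in $\cB$, and $\tau$ a right 2-cocycle over $\Ccop$ in $\overline{\cB}$. Then
\[
(\sigma\circ\tau)(bhc,b'h'c')=\sigma(b,hR^{-(1)}\tr b'_{(2)})\,\ev(c_{(2)},b'_{(1)})\,\tau(R^{-(2)}\tr c_{(1)},h'\tr c')
\]
is a right 2-cocycle over $D$. This construction induces a map
\[
H^2_H(B,\Bbbk)\times H^2_H(\Ccop,\Bbbk)\longrightarrow H^2(D,\Bbbk).
\]
\end{theorem}
\begin{proof}
Regard $C_\tau=(\Ccop)_\tau$ as a right $C$-comodule algebra, with coaction $\Delta_C$. By Theorem~\ref{thm:B},
\[
T=(B_\sigma\#C_\tau)\rtimes H
\]
is a $D$-comodule algebra. Its coaction on each of the three factors is the coproduct of $D$, so $b\ot c\ot h\mapsto bch$ identifies $T$ with the regular comodule $D$. By Lemma~\ref{lem:dict}(i), $T=D_\omega$, where $\omega=\varepsilon m_T$ satisfies \eqref{eq:cocycle}. In $T$ we have
\[
(bhc)(b'h'c')=\ev(c_{(2)},b'_{(1)})\;m_\sigma(b,h_{(1)}R^{-(1)}\tr b'_{(2)})\;h_{(2)}\;m_\tau(R^{-(2)}\tr c_{(1)},h'_{(1)}\tr c')\;h'_{(2)}.
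\]
Applying $\varepsilon$ gives $\omega=\sigma\circ\tau$.

Next we show that $\omega$ is invertible. For an $H$-module $U$ and a morphism $f\colon B\to B_\sigma$, define an endomorphism of the vector space $B\ot U\ot T$ by
\[
G_U(f)(b\ot u\ot t)=b_{(1)}\ot(R^{(2)}\tr u)\ot f(R^{(1)}\tr b_{(2)})\,t.
\]
We have $G_U(1\varepsilon)=\ide$, and $(\Delta\ot H)R=R_{13}R_{23}$ gives $G_U(f)G_U(g)=G_U(f\ast g)$. So $G_U(\ide)$ is bijective by Lemma~\ref{lem:dict}(iii). The same holds for the map $\overline G_U(\ide)$ built from $\Ccop$, $\tau$ and $R_{21}^{-1}$. The map $\gamma\colon h\ot t\mapsto h_{(1)}\ot h_{(2)}t$ on $H\ot T$ is bijective because $H$ has an antipode. Let $H$ act on $H$ and on $CH\cong C\ot H$ by left multiplication. Then
\[
\can_\omega\colon\; b\ot c\ot h\ot t\longmapsto\rho(b)\rho(c)\Delta(h)(1\ot t)
\]
is the composite of bijections
\[
G_{C\ot H}(\ide)\circ\bigl(B\ot\overline G_H(\ide)\bigr)\circ(B\ot C\ot\gamma).
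\]
By Lemma~\ref{lem:dict}(iii), $\omega$ is convolution invertible.

Finally, suppose that $\sigma'$ and $\tau'$ are cohomologous to $\sigma$ and $\tau$. By Lemma~\ref{lem:dict}(ii), there are isomorphisms of comodule algebras $f\colon B_{\sigma'}\to B_\sigma$ and $g\colon C_{\tau'}\to C_\tau$. Since $\theta$ and $\rho$ are natural, $f\ot g\ot H$ is an isomorphism of comodule algebras $D_{\sigma'\circ\tau'}\to D_{\sigma\circ\tau}$. By Lemma~\ref{lem:dict}(ii) again, $\sigma'\circ\tau'$ is cohomologous to $\sigma\circ\tau$.
\end{proof}

\end{document}
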